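# Counting Curves on Flag Varieties

Claude

*Autonomous unpublished manuscript*

## Introduction

In [C1], Ciocan-Fontanine used hyperquot schemes to define the genus zero Gromov–Witten invariants of the complete flag variety $F(n)$. He deduced the presentation of its quantum cohomology ring proposed by Givental and Kim [GK]. Together with the quantum Giambelli formula ([FGP], [C2]), this determines the invariants, but it does not display them.

Consider the basic enumerative question. How many maps of a given multidegree send $r$ fixed points of a fixed curve to $r$ general flags? The virtual answers are called *Tevelev degrees*. Buch and Pandharipande [BP] computed them for cominuscule flag varieties. For $F(n)$ one can sum over the solutions of the Givental–Kim equations, in the style of Vafa and Intriligator (see [ST], [OSX]), but these solutions are not explicit. One can also iterate the quantum Pieri rule, or use the tableau rules of [BMPS]. To our knowledge, no closed formula was known.

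We give such a formula for every $n$, every multidegree and every genus. Besides point conditions, it allows any collection of conditions $A\subset S_k\subset B$ on the members $S_k$ of the flag. In genus zero it is a sum of products of ordinary binomial coefficients, with no cancellation. It is indexed by triangular arrays whose size depends only on $n$. As a consequence, we decide exactly in which degrees the expected finite set of rational curves through general flags is nonempty.

The formula is of Kirillov–Reshetikhin type [KR], and we borrow from that subject. The expansion of monomials in solutions of the $Q$-system is developed in [HKOTY] and [KNT]. The use of polynomiality to discard negative vacancy numbers is due to Di Francesco and Kedem [DK]. The level-restricted formulas of Schilling and Shimozono [SS] are the analogue for fusion rings, and hence for Grassmannians. Our contribution is to express the invariants of $F(n)$ as residues for a $Q$-system on a triangle, to identify the quantum Euler class with a spanning forest determinant, and to evaluate the residues.

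This falls short of a positive rule for the quantum product of two arbitrary Schubert classes. In degree zero, Hodges and Yin [HY] have recently found such a rule, in the sense of membership in $\#\mathrm P$. We do not extend their theorem to positive degree. The mere nonnegativity of the numbers below is known; what is new is their closed evaluation.

## Notations and Statements of Results

Let $F(n)$, $n\ge2$, be the variety of flags $S_1\subset\dots\subset S_{n-1}\subset\mathbb C^n$. Its dimension is $N=n(n-1)/2$. A map from a curve has multidegree $d=(d_1,\dots,d_{n-1})$ if the pullback of $S_k$ has degree $-d_k$. Put
$$|d|=\sum d_k,\qquad \delta_k=2d_k-d_{k-1}-d_{k+1}\qquad(d_0=d_n=0).$$

Let $QH$ be the small quantum cohomology ring over $\mathbb C[q_1,\dots,q_{n-1}]$. It has the Schubert basis $\sigma_w$, with $\sigma_w$ of codimension $\ell(w)$, and $\sigma_{w_0}$ is the class of a point. Let $\varepsilon(f)\in\mathbb C[q]$ be the coefficient of $\sigma_{w_0}$ in $f$. Let $E=\sum_w\sigma_w*\sigma_{w_0w}$ be the quantum Euler class. The Gromov–Witten invariants of a fixed pointed curve of genus $g$ are
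$$\langle\gamma_1,\dots,\gamma_r\rangle_{g,d}=[q^d]\ \varepsilon(\gamma_1*\dots*\gamma_r*E^{*g}),$$
where brackets denote coefficient extraction (see [BP]).

For $g=0$ and $r\geq3$ these are the numbers of [C1]. They count maps $\mathbb P^1\to F(n)$ taking $r$ given distinct points into general translates of Schubert varieties. When every $\gamma_i$ is the point class we write $\operatorname{Tev}_{g,r,d}$. In positive genus this too is an actual count of maps in sufficiently large degree [LP].

**Definition.** Let $0\le a\le k\le n-1$, $k\ge 1$ and $0\le b\le n-k$, with $(a,b)\ne(k,n-k)$. The *linear class* $\tau(k;a,b)$ is the class of the Schubert variety
$$\{S_\bullet\ :\ A\subset S_k\subset B\},\qquad \dim A=k-a,\quad\dim B=k+b,$$
where $A\subset B$ are fixed subspaces.

By the quantum Giambelli formula [FGP], the point class is a quantum product of linear classes:
$$\sigma_{w_0}=\tau(1;1,n-2)*\tau(2;2,n-3)*\dots*\tau(n-1;n-1,0).\tag{1}$$
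So invariants with point insertions are among the invariants of linear classes.

Consider the triangle and its hypotenuse
$$T=\{(a,b)\in\mathbb Z^2: a,b\ge1,\ a+b\le n-1\},\qquad H=\{(a,b)\in T: a+b=n-1\}.$$
Functions on $T$ are extended by zero. Define two operators on them by
$$(\mathsf Ax)(a,b)=2x(a,b)-x(a,b-1)-x(a,b+1),$$
$$(\mathsf Bx)(a,b)=2x(a,b)-x(a-1,b)-x(a+1,b).$$

Fix $g$, $d$ and linear classes $\tau_1,\dots,\tau_r$. For $(a,b)\in T$, let $\nu(a,b)$ be the number of $\tau_i$ of the form $\tau(\,\cdot\,;a,b)$. Let $r_k$ be the number of $\tau_i$ of the form $\tau(k;\cdot,\cdot)$, and put
$$c_k=r_k+g-1-\delta_k.$$

**Definition.** A *configuration* is a pair of functions $m:T\to\mathbb Z_{\ge0}$ and $p:T\to\mathbb Z$ such that
$$\mathsf Ap+\mathsf Bm=\nu+(g-1)\mathbf 1_H,\tag{2}$$
$$p(k,n-1-k)+m(k-1,n-k)=c_k\qquad(1\le k\le n-1).\tag{3}$$

We will see that there are finitely many configurations.

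**Theorem 1.** *In genus zero,*
$$\langle\tau_1,\dots,\tau_r\rangle_{0,d}=\sum_{(m,p)}\ \prod_{v\in T}\binom{m(v)+p(v)}{m(v)},$$
*where the sum is over the configurations with $p\geq0$.*

For higher genus, take variables $x_v$ ($v\in T$) and let $\mathsf X$ be the diagonal matrix that they form. Set
$$D(x)=\det(\mathsf A+\mathsf X\mathsf B).$$
By the matrix-tree theorem, $D$ counts spanning forests. Each $v\in T$ chooses one of its four neighbours in $\mathbb Z^2$, with no directed cycle allowed. The choice has weight $x_v$ if it changes the first coordinate, and weight $1$ otherwise.

**Theorem 2.** *In every genus,*
$$\langle\tau_1,\dots,\tau_r\rangle_{g,d}=n^g\sum_{(m,p)}\ \Big[\prod_v x_v^{m(v)}\Big]\ D(x)^g\prod_{v\in T}(1+x_v)^{m(v)+p(v)-g},$$
*where the sum is over all configurations.*

By (1), both theorems apply to Tevelev degrees.

**Corollary 1.** *The number $\operatorname{Tev}_{g,r,d}$ is given by Theorem 2, and for $g=0$ by Theorem 1, where the configurations are the solutions of*
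$$\mathsf Ap+\mathsf Bm=(r+g-1)\mathbf 1_H,\qquad p(k,n-1-k)+m(k-1,n-k)=r+g-1-\delta_k.\tag{4}$$

**Corollary 2.** *Let $r\ge3$ and $2|d|=(r-1)N$. The following are equivalent.*

*(i) Some map $\mathbb P^1\to F(n)$ of multidegree $d$ sends $r$ given distinct points to $r$ general flags.*

*(ii) Some map $f$ of multidegree $d$ has $f^*T_{F(n)}\cong\mathcal O(r-1)^{\oplus N}$.*

*(iii) The system (4), with $g=0$, has a solution in nonnegative integers.*

**Examples.** Write $s=r+g-1$, so that $c_k=s-\delta_k$ for point conditions.

**1.** For $n=3$ the triangle is one point and $D=2(1+x)$. The dimension condition reads $2(c_1+c_2)=s$. When it holds,
$$\operatorname{Tev}_{g,r,d}=6^g\binom{c_1+c_2}{c_2}.$$

**2.** For $n=4$ and $g=0$, the dimension condition reads $3c_1+4c_2+3c_3=4s$. If it holds and all $c_k\ge0$, then taking $j=m(1,2)$ gives
$$\operatorname{Tev}_{0,r,d}=\sum_{j=0}^{c_2}\binom{c_1+j}{j}\binom{c_2+c_3-j}{c_3}\binom{(c_1+c_3)/2}{2c_1+2j-s}.$$
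Otherwise the number is zero. In degree $(s,s,s)$ we have $c=(0,s,0)$. So there is exactly one curve through $s+1$ general flags when $s$ is even, and none when $s$ is odd.

**3.** Take $n=5$, $g=0$, $r=3$ and $d=(2,3,3,2)$. The system (4) has one nonnegative solution. In it $m$ equals $1$ at $(1,2),(2,2),(3,1)$, $p$ equals $1$ at $(2,1),(2,2),(1,3)$, and all other entries vanish. Hence three general flags in $\mathbb C^5$ lie on exactly two rational curves of this degree.

**Remarks. 1.** In Theorem 2, a summand is nonnegative whenever $m+p\ge g$ everywhere on $T$. We do not claim that all summands are nonnegative. For $g=0$, Theorem 1 says that those with a negative entry of $p$ cancel.

**2.** Formula (6) below shows that the linear classes generate $QH[q^{-1}]$ over $\mathbb C[q^{\pm1}]$. So Theorem 2 determines all invariants of a fixed curve, although expanding an arbitrary Schubert class in linear classes may introduce signs.

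## Proofs

Let $e_1,\dots,e_{n-1}$ be variables with $\deg e_i=i$. Set $e_0=1$ and $e_i=0$ for $i<0$. For $a,b\geq 0$ with $a+b\le n$, let
$$Q_{a,b}=\det(e_{a+j-i})_{1\le i,j\le b}.$$
This is the Schur function of the rectangle with $a$ rows and $b$ columns. We have $Q_{a,1}=e_a$ and $Q_{a,0}=Q_{0,b}=1$. Write $\Delta_k=Q_{k,n-k}$, so that $\Delta_0=\Delta_n=1$.

For $v=(a,b)\in T$, the Desnanot–Jacobi identity gives the $Q$-system
$$Q_{a,b+1}=\frac{Q_{a,b}^2}{Q_{a,b-1}}(1-y_v),\qquad\text{where}\quad y_v=\frac{Q_{a-1,b}\,Q_{a+1,b}}{Q_{a,b}^2}.\tag{5}$$

We use the following solution of the Givental–Kim equations, due to Peterson and Kostant [Ko]. See Rietsch [R] and, for the form given here, Lam and Shimozono [LS, Theorem 1.1], whose partitions are the transposes of ours.

**Theorem (Peterson, Kostant, Rietsch, Lam–Shimozono).** *There is an isomorphism of $\mathbb C$-algebras*
$$\Phi:QH[q^{-1}]\to\mathbb C[e_1,\dots,e_{n-1}][\Delta_1^{-1},\dots,\Delta_{n-1}^{-1}]$$
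*with these properties.*

*(a) $\Phi(q_k)=\Delta_{k-1}\Delta_{k+1}/\Delta_k^2$.*

*(b) $\Phi(\sigma_w)$ is homogeneous of degree $-\ell(w)$, and it becomes a polynomial after multiplication by $\prod_{k\in\operatorname{Des}(w)}\Delta_k$.*

*(c) If $\sigma_w$ is the pullback of the class of shape $\lambda$ from the Grassmannian of $k$-planes, then $\Phi(\sigma_w)=s_{\lambda^\vee}/\Delta_k$. Here $\lambda^\vee$ is the complement of $\lambda$ in the $k\times(n-k)$ rectangle.*

We suppress $\Phi$ from now on. In particular,
$$\tau(k;a,b)=\frac{Q_{a,b}}{\Delta_k},\qquad q^{-d}=\prod_k\Delta_k^{\delta_k}.\tag{6}$$

We first set up the residue. For small $\rho>0$, let $\mathbb T$ be the torus $|e_i|=\rho^{i^2}$. Let $U$ be its neighbourhood defined by $\big|\log|e_i|-i^2\log\rho\big|<1$.

Each term of $Q_{a,b}$ has the form $\pm e_{i_1}\cdots e_{i_b}$ with $\sum i_j=ab$. Except for the diagonal term $e_a^b$, it has $\sum i_j^2>ba^2$. Hence
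$$Q_{a,b}=e_a^b\,(1+O(\rho))\quad\text{and}\quad y_v=O(\rho)\qquad\text{on }U.\tag{7}$$

Let $F$ be a polynomial divided by a product of $Q$'s. Define
$$\operatorname{Res}F=\frac1{(2\pi i)^{n-1}}\int_{\mathbb T}F\,de_1\cdots de_{n-1}.$$
This is the coefficient of $(e_1\cdots e_{n-1})^{-1}$ in the Laurent expansion of $F$ on $\mathbb T$, and it does not depend on the small number $\rho$. If $F$ is homogeneous, it vanishes unless $\deg F=-N$.

**(Vanishing) Lemma.** *Fix $a$. If $F$ is a polynomial divided by a product of functions $Q_{a',b}$ with $a'\ne a$, then $\operatorname{Res}F=0$.*

*Proof.* By (7), the expansion of $1/Q_{a',b}$ is a geometric series in a polynomial divided by $e_{a'}^b$. So no negative power of $e_a$ occurs in the expansion of $F$. $\square$

**Lemma 1.** *For $f\in QH[q^{-1}]$ and $d\in\mathbb Z^{n-1}$, we have $[q^d]\varepsilon(f)=\operatorname{Res}(fq^{-d})$.*

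*Proof.* It suffices to take $f=\sigma_w$. By (1), (6) and (7),
$$\sigma_{w_0}=(e_1\cdots e_{n-1})^{-1}(1+O(\rho)),$$
so $\operatorname{Res}\sigma_{w_0}=1$. We must show that $\operatorname{Res}(\sigma_wq^{-d})\ne0$ forces $w=w_0$ and $d=0$.

Suppose the residue is nonzero. By (b), (6) and the Vanishing Lemma, every $\Delta_k$ occurs in the denominator. Thus $\delta_k\le0$ when $k$ is a descent of $w$, and $\delta_k\le-1$ when $k$ is an ascent. Homogeneity gives $N-\ell(w)=-2|d|$. Since $2|d|=\sum_kk(n-k)\delta_k$, we get
$$N-\ell(w)\ \ge\sum_{k\text{ ascent}}k(n-k).\tag{8}$$

The left side of (8) counts pairs $i<j$ with $w(i)<w(j)$. Every such pair has an ascent $k$ with $i\le k<j$, and $k(n-k)$ is the total number of pairs with $i\le k<j$. So equality holds in (8). It follows that $\delta_k=-1$ at ascents and $\delta_k=0$ at descents.

Moreover $w$ has at most one ascent, since otherwise the right side would count the pair $(1,n)$ twice. If $k$ were the only ascent, then
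$$d_1=\frac1n\sum_j(n-j)\delta_j=-\frac{n-k}n$$
would not be an integer. Therefore $w=w_0$ and $d=0$. $\square$

Next we compute the Euler class. Put $Y_v=y_v/(1-y_v)$.

**Lemma 2.** $\ E=n\,D(Y)/(e_1\cdots e_{n-1})$.

*Proof.* Let $J=\det(\partial\log\Delta_k/\partial e_j)$. We show first that $E=nJ$, and then that $e_1\cdots e_{n-1}J=D(Y)$.

The class $E$ is characterized by the identity $\varepsilon(fE)=\operatorname{Tr}(f)$ for all $f$. Here $\operatorname{Tr}(f)$ is the trace of multiplication by $f$ on the free $\mathbb C[q^{\pm1}]$-module $QH[q^{-1}]$, which has rank $n!$.

Let $C$ be the Cartan matrix of type $A_{n-1}$, whose determinant is $n$. By (a) and (7), the map $e\mapsto q$ has the following form on $U$, in logarithmic coordinates $z=\log e$:
$$z\mapsto Mz+\eta(z),\qquad M=-C\cdot\operatorname{diag}(n-1,\dots,2,1).$$
Here $\eta$ is periodic, holomorphic and $O(\rho)$, and $|\det M|=n!$. By Cauchy's estimates, the derivative of $\eta$ is also $O(\rho)$ on a smaller neighbourhood of $\mathbb T$.

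So $z\mapsto z+M^{-1}\eta(z)$ is a biholomorphism close to the identity there. Hence $\mathbb T$ is isotopic in $U$ to a torus $\mathbb T'$ which is an $n!$-sheeted covering of a torus $|q_k|=\text{const}$. Since the rank is $n!$, the fibres of this covering are the complete fibres of $e\mapsto q$, and they are reduced.

By (a), the form $nJ\,de_1\cdots de_{n-1}$ equals $\pm\bigwedge_k d\log q_k$. By (7), it is $(n!+O(\rho))\bigwedge_j d\log e_j$, which fixes the orientation. Integrating over $\mathbb T'$ gives
$$\operatorname{Res}(nJfq^{-d})=[q^d]\operatorname{Tr}(f).$$
Lemma 1 now yields $E=nJ$.

For the second assertion, put $u(a,b)=d\log Q_{a,b}$. Differentiating (5) gives $\lambda_v(u)=0$ for every $v=(a,b)\in T$, where
$$\lambda_v(u)=2u(a,b)-u(a,b-1)-u(a,b+1)+Y_v\big(2u(a,b)-u(a-1,b)-u(a+1,b)\big).$$
Regard the $\lambda_v$ as linear forms in unknowns $u(a,b)$, with $a,b\ge1$ and $a+b\le n$. Regard the $Y_v$ as independent parameters.

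The map $u\mapsto\big((\lambda_v)_v,(u(a,1))_a\big)$ is triangular when the unknowns are ordered by $b$. Its determinant is a constant $\pm1$. The map $u\mapsto\big((\lambda_v)_v,(u(k,n-k))_k\big)$ is block triangular, with determinant $\pm D(Y)$.

Therefore, on the solutions of the equations $\lambda_v=0$, the map $(u(a,1))_a\mapsto(u(k,n-k))_k$ has determinant $\pm D(Y)$, with a sign independent of $Y$. At $Y=0$ we have $u(a,b)=b\,u(a,1)$, so this determinant is $(n-1)!=\det\mathsf A$. The sign is thus $+$, and $e_1\cdots e_{n-1}J=D(Y)$. $\square$

**Lemma 3.** *There are finitely many configurations.*

*Proof.* Put $M_a=\sum_b b\,m(a,b)$, so that $M_0=M_{n-1}=0$. Multiply (2) at $(a,b)$ by $b$, sum over $b$, and use (3). For $1\le a\le n-2$ this gives
$$2M_a-M_{a-1}-M_{a+1}=\sum_b b\,\nu(a,b)+(g-1)(n-1-a)-(n-a)c_a.$$
These equations determine the $M_a$, so $m$ is bounded. Since $\mathsf A$ is invertible, $m$ determines $p$. $\square$

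*Proof of Theorem 2.* By (6) and Lemmas 1 and 2,
$$\langle\tau_1,\dots,\tau_r\rangle_{g,d}=n^g\operatorname{Res}\frac{\mathcal M\cdot D(Y)^g}{(e_1\cdots e_{n-1})^g},\qquad \mathcal M=\prod_{v\in T}Q_v^{\nu(v)}\prod_k\Delta_k^{g-1-c_k}.\tag{9}$$
Expand $D(Y)^g$ into monomials and fix one of them, $\prod_vY_v^{\kappa(v)}$. We transform $\mathcal M\prod Y_v^{\kappa(v)}$ by visiting the points $v=(a,b)\in T$ in order of decreasing $b$. At each stage we have a Laurent monomial in the $Q$'s, multiplied by the factors $Y_v^{\kappa(v)}$ of the points not yet visited.

On reaching $v=(a,b)$, write the current exponent of $Q_{a,b+1}$ as $g-1-p(v)$. This defines $p(v)$. Eliminate $Q_{a,b+1}$ by (5), and expand
$$Y_v^{\kappa(v)}(1-y_v)^{g-1-p(v)}=\sum_{m(v)\ge\kappa(v)}\binom{m(v)+p(v)-g}{m(v)-\kappa(v)}\,y_v^{m(v)}.\tag{10}$$
The upper entry of the binomial coefficient may be negative. By (7) the series converges uniformly on $\mathbb T$, so we may take residues term by term and continue with each term separately. This step introduces only $Q$'s with second index $b$ or $b-1$. Thus an eliminated variable never returns.

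At the end we are left with a monomial in the variables $Q_{a,1}=e_a$. Write the exponent of $e_a$ in it as $g-1-p(a,0)$. After division by $(e_1\cdots e_{n-1})^g$, the residue is $1$ if all $p(a,0)=0$, and it is $0$ otherwise.

It remains to record the exponents. The variable $\Delta_k=Q_{k,n-k}$ starts with exponent $g-1-c_k$. It is changed only at the point $(k-1,n-k)$, so
$$g-1-p(k,n-1-k)=g-1-c_k+m(k-1,n-k).$$
For $(a,b)\in T$, the variable $Q_{a,b}$ starts with exponent $\nu(a,b)$. It is changed at $(a,b)$, at $(a\pm1,b)$, and at $(a,b+1)$, whenever these points lie in $T$. So
$$g-1-p(a,b-1)=\nu(a,b)+2\big(g-1-p(a,b)\big)-(\mathsf Bm)(a,b)-\big(g-1-p(a,b+1)\big),$$
where the last term is omitted if $(a,b)\in H$.

With $p(a,0)=0$, these equations are exactly (3) and (2). Conversely, (2) and (3) recover $p$ from $m$ in the order of the procedure. The terms with nonzero residue therefore correspond to configurations, and by Lemma 3 there are finitely many.

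Finally, the binomial coefficient in (10) is the coefficient of $x_v^{m(v)}$ in $x_v^{\kappa(v)}(1+x_v)^{m(v)+p(v)-g}$. Summing over the monomials of $D^g$ gives the theorem. $\square$

*Proof of Theorem 1.* Run the same procedure with $g=0$ and $\kappa=0$, with one change. Whenever we reach a point $v$ with $p(v)<0$, we discard the current monomial. We check that its residue is zero.

Let $v=(a,b)$. Since the monomial was not discarded earlier, $p\ge0$ at all points already visited. Consider the exponents of the variables with first index $a$.

- The variables $Q_{a,b'}$ with $b'>b+1$ have been eliminated.
- The exponent of $Q_{a,b+1}$ is $-1-p(v)\ge0$.
- The exponent of $Q_{a,b}$ is $\nu(a,b)$, plus $1+p(a,b+1)$ if $(a,b+1)\in T$, plus $m(a\pm1,b)$ for those of these two points already visited. It is nonnegative.
- For $1\le b'<b$, the exponent of $Q_{a,b'}$ is still $\nu(a,b')\ge0$.

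So no variable with first index $a$ occurs in the denominator, and the Vanishing Lemma applies.

The terms that survive to the end with nonzero residue are those of the configurations with $p\ge0$. By (10), each has coefficient $\prod_v\binom{m(v)+p(v)}{m(v)}$. $\square$

*Proof of the Corollaries.* By (1), $r$ point classes amount to linear classes with $\nu=r\mathbf 1_H$ and $r_k=r$ for all $k$. This gives Corollary 1.

In Corollary 2, condition (i) says that $\operatorname{Tev}_{0,r,d}\ne0$. Every summand in Theorem 1 is positive, so (i) is equivalent to (iii).

The space of maps of multidegree $d$ is smooth of pure dimension $N+2|d|=rN$. Its evaluation map to $F(n)^r$ is therefore dominant if and only if its differential is injective at some $f$. This means $H^0(f^*T_{F(n)}(-r))=0$. The bundle $f^*T_{F(n)}$ has rank $N$ and degree $(r-1)N$, so the vanishing holds exactly when it is $\mathcal O(r-1)^{\oplus N}$. Thus (i) is equivalent to (ii). $\square$
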